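\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vol}{\operatorname{vol}}

\title{Three-Form Non-Commutative Field Theory\\ to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Savvidy's four-dimensional scalar theory with quartic vertex
$\lambda\cos(\theta\,\bp_1\cdot\bp_2\times\bp_3)$. Its four-point function is
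finite at one loop, and was conjectured to be finite at every order once
two-point subdiagrams are renormalized. We prove this for a class of infrared
regularizations, and show that without one a seven-loop diagram diverges. The
only counterterms are the local mass and wave-function terms. At generic large
momenta all loop corrections to the vertex decay as a power. The wave-function
renormalization is given exactly by a melonic Dyson--Schwinger equation,
although the theory has a single field and no large-$N$ limit is taken. This
determines the high-energy beta function to all orders. It begins with
$\lambda^3/(6(4\pi)^4)$, so the running of the coupling slows down above the
non-commutativity scale but does not stop.
\end{abstract}

\section{Introduction}

The Moyal product does not remove the divergence of the $\phi^4$ vertex, because
planar diagrams carry no internal phase \cite{Filk}. Non-planar diagrams
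converge better \cite{CR}, at the price of UV/IR mixing \cite{MRS}. The mixing
can be cured by a harmonic potential \cite{GW} or by a $1/p^2$ term in the action
\cite{GMRT}, and both models are renormalizable to all orders. Both still have a
divergent four-point function. In the first it is compensated by the
wave-function renormalization at the self-dual point \cite{DGMR}. In the second
it gives a non-zero one-loop beta function \cite{BT}.

Savvidy \cite{Sav} proposed a deformation by a constant three-form instead. He
found that the one-loop four-point function is finite and that the self-energy
needs only local counterterms through two loops. He conjectured that the
four-point diagrams of every order, and the two-point diagrams beyond two loops,
are finite after their two-point subdiagrams are renormalized. He also argued
that the theory has neither a Landau pole nor an infrared problem. Related
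three-form models appear in \cite{HM,MS}, but we know of no all-order result for
this one. The difficulty is that the phase is cubic in the loop momenta, so the
Gaussian parametric representation is not available in general.

Our main result, stated in Section \ref{model}, is that the four-point function
is ultraviolet finite to all orders. Section \ref{phase} shows that the vertex
phases cannot cancel where they are needed. Section \ref{skel} turns this into
bounds on all skeleton diagrams except the tadpole and the sunset, using the
multiscale power counting of \cite{Riv,GMRT}. Section \ref{mass} treats those two
diagrams and completes the proof.

Two conclusions of \cite{Sav} have to be revised. In Section \ref{running} we
find that the coupling continues to run at high energy. The flow is governed by
an equation known from the large-$N$ limit of the $O(N)^3$ tensor model
\cite{GKT,BGP,BGKP}. What is new is that it holds exactly for one scalar field,
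and with no quartic counterterm, whereas the tensor model needs two. In Section
\ref{ir} we show that an infrared regularization is necessary for the diagrams
to exist. All our statements concern Euclidean perturbation theory, order by
order in $\lambda$. We make no claim about summing the series.

\section{The Model}\label{model}

Write $k=(k_0,\bk)$, $\jp{k}=(1+k^2)^{1/2}$ and $\int_k=\int d^4k/(2\pi)^4$.
Convolutions are taken with this measure. We use units in which $\theta=1$. The
vertex of \cite{Sav}, with incoming momenta $q_1+\dots+q_4=0$, is
\begin{equation}\label{vertex}
-\lambda\cos[q_1,q_2,q_3],\qquad [q_1,q_2,q_3]=\bq_1\cdot(\bq_2\times\bq_3).
\end{equation}
A permutation of the four legs changes the bracket only by a sign.

Let $m>0$, and put
\[
C_0(k)=\frac1{k^2+m^2},\qquad D(k)=\jp{k}^2+\frac1{|\bk|},\qquad
w(k)=1+\frac1{|\bk|}.
\]
We call an even propagator $C$ \emph{admissible} if
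\begin{equation}\label{adm}
0\le C\le \mathrm{const}/D,\qquad C-C_0\in L^1(\mathbb R^4).
\end{equation}
Two examples, with arbitrarily small $\kappa>0$ or $a>0$, are
\begin{equation}\label{examples}
C=C_0\,\mathbf 1_{|\bk|\ge\kappa},\qquad C=\frac1{k^2+m^2+a/|\bk|}.
\end{equation}
The first is the original theory with an infrared cutoff. The second adapts the
idea of \cite{GMRT}. It removes no modes, is local in time, and preserves
translations and spatial rotations.

Each line carries $\chi(k/\Lambda)C(k)$, where $\Lambda\ge1$ and $\chi$ is smooth,
$O(4)$ invariant, compactly supported and equal to $1$ near the origin. The only
counterterm is the two-point insertion $-(\delta m^2+\delta Z\,k^2)$. The full
propagator $G$ and the self-energy $\Sigma$ satisfy $G=\chi C+\chi C\,\Sigma\,G$.
The one-particle irreducible (1PI) $N$-point function is $\Gamma^{(N)}$. A
subscript $n$ on a formal series denotes the coefficient of $\lambda^n$.

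We write $X\lesssim Y$ for $X\le\mathrm{const}\cdot Y$, with a constant
independent of $\Lambda$, of the momenta and of the scales introduced below. It
may depend on $C$, $\chi$, the order and the exponents. Bounds containing $\eps$
hold for every small $\eps>0$, and we freely rename multiples of $\eps$.

For external momenta $p_1+\dots+p_N=0$ define
\begin{equation}\label{Delta}
\nu(p)=\min_{I}\Big\langle\sum_{r\in I}p_r\Big\rangle,\qquad
\Delta_n(p)=\min\Big\{1,\ \Big|\sum_{r<N}b'_r\,\bp_r\Big|,\
\Big|\sum_{r<s<N}b''_{rs}\,\bp_r\times\bp_s\Big|\Big\}.
\end{equation}
Here $I$ runs over the non-empty proper subsets of the legs, and $b',b''$ run
over the non-zero integer arrays with entries of modulus at most $2n$. Thus
$\Delta_n$ vanishes only on a set of measure zero. For $N=4$, taking scalar
products with $\bp_r\times\bp_s$ and with $\bp_r$ gives
\[
\Delta_n(p)\ge\min\big\{1,\ |[p_1,p_2,p_3]|/\max_r\jp{p_r}^2\big\}.
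\]
So $\Delta_n>0$ at every order if the spatial momenta are not coplanar.

Finally, let $T$ take the Taylor polynomial of degree two at $p=0$. The
\emph{melonic equations}
\begin{equation}\label{melon}
S=\chi C_0+\chi C_0\,\sigma\,S,\qquad
\sigma=\frac{\lambda^2}{12}\,(1-T)\,(S*S*S)
\end{equation}
determine formal series $S$ and $\sigma$ recursively. They are $O(4)$ invariant
and involve neither $\theta$ nor the infrared regularization.

\begin{theorem}\label{main}
Let $C$ be admissible, and define the counterterms recursively by
\begin{equation}\label{ct}
\delta m^2=-\frac\lambda2\int_kG+\frac{\lambda^2}{12}(G*G*G)(0),\qquad
\delta Z=\frac{\lambda^2}{12}\,\frac{d(S*S*S)}{dp^2}(0).
\end{equation}
\begin{enumerate}
\item[(i)] For $N\ge4$ and $n\ge2$, $\Gamma^{(N)}_n(p)$ converges as
$\Lambda\to\infty$ wherever $\Delta_n(p)>0$. For every $0<\eta<1$,
\begin{equation}\label{mainbound}
|\Gamma^{(N)}_n(p)|\lesssim \nu(p)^{-\eta/2}\,\Delta_n(p)^{-\eta}.
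\end{equation}
\item[(ii)] Write $\Sigma=\sigma+\rho$. Then $\sigma_n(p)$ and $\rho_n(p)$
converge for $\bp\ne0$, and
\begin{equation}\label{sigmabound}
|\partial^\alpha\sigma_n(p)|\lesssim\jp{p}^{2-|\alpha|+\eps},\qquad
|\rho_n(p)|\lesssim\jp{p}^{\eps}\,w(p)^{1+\eps}.
\end{equation}
\item[(iii)] Every coefficient of every connected Green function converges as a
tempered distribution.
\end{enumerate}
\end{theorem}

\section{The Phase of a Diagram}\label{phase}

A connected subgraph $X$ with $V$ vertices and $E$ lines has $N(X)=4V-2E$ legs.
A \emph{skeleton} is a 1PI diagram without self-energy insertions. Equivalently,
each of its proper connected subgraphs has at least four legs. We use the
standard skeleton expansion \cite{Dyson}: apart from the explicit counterterm in
$\Sigma$, the 1PI functions are sums of skeletons with $G$ on every line.

A skeleton with at least two vertices has no line joining a vertex to itself.
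If it has two external legs it is also \emph{three-line connected}, meaning that
at least three lines cross every partition of its vertices into two non-empty
sets. Indeed, one side has at most one external leg, while each of its
components has at least four legs. The two-point skeletons with one and two
vertices are the tadpole and the sunset. We call the other two-point skeletons
\emph{higher}.

Expanding the cosines writes a diagram $H$ as an average of terms with phase
$e^{i\Phi}$, where $\Phi=\sum_v\pm[q_1^v,q_2^v,q_3^v]$. From now on the signs are
fixed and arbitrary. A \emph{cycle} is a closed path without repeated vertices,
possibly of length two. At each vertex $v$ of a cycle $c$ there are two
half-lines not on $c$. Let $q_v,q_v'$ be their incoming momenta. If we add a
momentum $u$ circulating around $c$, then
\begin{equation}\label{W}
\Phi\longrightarrow\Phi+\bu\cdot\bW_c,\qquad
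\bW_c=\sum_{v\in c}\pm\,\bq_v\times\bq_v',
\end{equation}
and $\bW_c$ itself is unchanged.

Choose a spanning tree. Every momentum is a combination of the loop momenta
$l_i$ and of $p_1,\dots,p_{N-1}$ with coefficients $0,\pm1$. Hence
\begin{equation}\label{Wexp}
\bW_c=\sum_{i<j}b_{ij}\,\bl_i\times\bl_j+\sum_{i,r}b'_{ir}\,\bl_i\times\bp_r
+\sum_{r<s}b''_{rs}\,\bp_r\times\bp_s,
\end{equation}
with integer coefficients bounded by twice the number of vertices.

\begin{lemma}\label{cycle}
(a) For every cycle of a skeleton with $N\ge4$, some coefficient in
\eqref{Wexp} is non-zero.

(b) For every cycle of a higher two-point skeleton that misses at least one
vertex, some $b_{ij}$ is non-zero.
\end{lemma}

\begin{proof}
Replace the momenta by real numbers conserved at each vertex. The coefficients
in \eqref{Wexp} are those of the two-form $\omega=\sum_{v\in c}\pm\,q_v\wedge q_v'$
on the space of these flows. We use the fact that a symplectic form on
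$\mathbb R^{2\ell}$ cannot vanish on a subspace of codimension less than $\ell$.

(a) Join all external legs to one new vertex $\infty$. Let $c$ have $\ell$
vertices. Delete its lines and vertices, leaving the $2\ell$ other half-lines as
free ends. Call two ends equivalent if they lie in the same connected component
of what remains, and call the classes \emph{blocks}. For example, a line outside
$c$ joining two vertices of $c$ (a chord) gives a block of size two.

Values $(q_v,q'_v)\in\mathbb R^{2\ell}$ extend to a flow exactly when they sum to
zero in each block. This is because any sources of total zero can be routed
through a connected graph, and this applies to each component and to $c$. The
attainable values therefore form a subspace whose codimension is the number of
blocks.

All degrees are even, so each block has even size. The block of the component
containing $\infty$ has size at least four. Otherwise $c$ and the other
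components would form a connected subgraph of $H$ with two legs. Hence there are
at most $\ell-1$ blocks, and $\omega\ne0$.

(b) Set the external momentum to zero, delete the two external legs, and define
blocks as before, without the vertex $\infty$. By three-line connectivity, a
block is either a chord or has size at least three. The vertices that carried
external legs drop out of $\omega$. Let $\ell$ now count the other vertices of
$c$. The values attainable on their $2\ell$ ends form a subspace whose
codimension is the number of blocks made entirely of these ends. If $\omega=0$
there are at least $\ell$ such blocks, so all $2\ell$ ends belong to chords. Then
at most two lines leave the vertex set of $c$, one for each external leg. Since
$c$ misses a vertex, this contradicts three-line connectivity.
\end{proof}

Lemma \ref{cycle} will remove logarithmic divergences. For quadratic divergences
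we need two cycles.

\begin{lemma}\label{eight}
A higher two-point skeleton $H$ contains two cycles $c_1,c_2$ with exactly one
common vertex $v$. It also contains a cycle $c_3$ that passes through $v$ along
one line of $c_1$ and one line of $c_2$.
\end{lemma}

\begin{proof}
Take a vertex $v$ without external legs. The graph $H-v$ is connected, since
otherwise one of its components would be attached by at most two lines. So any
two lines at $v$ lie on a common cycle, which gives $c_3$ once $c_1,c_2$ are
found.

Replace $v$ by four leaves, one on each of its lines. In a spanning tree of the
resulting graph, join the leaves in pairs by two paths, and keep the lines used
exactly once. They form a forest in which the four leaves have degree one and
all other degrees are even. If this forest consists of two disjoint paths, they
close up to the required cycles.

Otherwise it is a tree with one vertex $v'$ of degree four. Then $H$ contains
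four paths from $v$ to $v'$ with disjoint interiors, and they use all lines at
$v$ and $v'$. Since $H$ is connected and has a third vertex, one of the paths has
a non-empty interior. The component of $H-\{v,v'\}$ containing this interior is
attached by at least three lines, so it contains the interior of a second path.
In that component take a shortest route between the interiors of two different
paths. It meets the four paths only at its ends. This route and the two segments
leading from its ends back to $v$ form $c_1$. The other two paths form $c_2$.
\end{proof}

\section{Convergence of the Skeletons}\label{skel}

Dressed propagators need not be smooth, so we work with the following class. A
\emph{regular line} is a $\Lambda$-dependent function $G=S+R$ such that $S$ and
$R$ are even and compactly supported for each $\Lambda$, $S$ is smooth and $O(4)$
invariant, and
\begin{equation}\label{reg}
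|\partial^\alpha S(k)|\lesssim\jp{k}^{-2-|\alpha|+\eps},\qquad
|R(k)|\lesssim\jp{k}^{-2+\eps},\qquad
\int_{|k|\le K}|R|\lesssim K^\eps\quad(K\ge1).
\end{equation}
We also require that, as $\Lambda\to\infty$, every $\partial^\alpha S$ converges
pointwise and $R$ converges almost everywhere.

\begin{proposition}\label{skelprop}
Let $\cA(p)$ be the amplitude of a skeleton with at least two and at most $n$
vertices, with a regular line $G_e$ on each line $e$.

(a) If $N\ge4$, then $\cA$ obeys \eqref{mainbound} and converges as
$\Lambda\to\infty$ wherever $\Delta_n>0$.

(b) For a higher two-point skeleton, $|\cA(p)|\lesssim1$ and $\cA(p)$ converges
for every $p$.
\end{proposition}

\begin{proof}
\emph{Step 1: power counting.} Take a smooth radial partition of unity
$1=\sum_K\psi_K$, $K=1,2,4,\dots$, with $\psi_K$ supported in
$K/2\le\jp{k}\le2K$ and $|\partial^\alpha\psi_K|\lesssim K^{-|\alpha|}$. It is
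enough to study the sum over scale assignments $\underline K=(K_e)$ of
\[
\cA_{\underline K}=\int\prod_i d^4l_i\ e^{i\Phi}\prod_e(\psi_{K_e}G_e)(k_e).
\]
Let $K_+=2^J$ and $K_-$ be the largest and smallest scales. Let $\cB$ denote the
region of loop momenta where $|k_e|\le\mathrm{const}\cdot K_e$ for all $e$. We
allow this constant to increase a finite number of times.

Let $H^j$ be the subgraph formed by the lines with $K_e\ge2^j$. Build a spanning
tree $\mathcal T$ by adding lines in decreasing order of scale, so that it spans
each component of each $H^j$. Then $\vol\cB\lesssim\prod_{e\notin\mathcal T}K_e^4$.
A component $X$ has $E-V+1$ lines outside $\mathcal T$, and
$4(E-V+1)-2E=4-N(X)$. Therefore
\begin{equation}\label{pc}
|\cA_{\underline K}|\lesssim\vol\cB\,\prod_eK_e^{-2+\eps}\lesssim K_+^\eps M,
\qquad M=\prod_{j=1}^J\ \prod_{X\text{ component of }H^j}2^{\,4-N(X)}.
\end{equation}
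For a skeleton, $M\le1$ if $N\ge4$ and $M\le K_-^2$ if $N=2$.

To improve on this we average over shifts. Let $F$ be supported in $\cB$, and let
$\xi$ be a random shift of the loop momenta that changes each $k_e$ by $O(K_e)$.
After enlarging $\cB$, translation invariance gives
\begin{equation}\label{avg}
\int F(l)\,dl=\int_{\cB}\mathbb E\,F(l+\xi)\,dl .
\end{equation}
The shift may run around any cycles, whatever their relation to $\mathcal T$.

\emph{Step 2: the vector $\bW_c$ is rarely small.} For a cycle covered by Lemma
\ref{cycle} and for $0<\eta<1$ we claim that
\begin{equation}\label{sublevel}
\int_\cB|\bW_c|^{-\eta}\lesssim\Delta^{-\eta}\,\vol\cB,
\end{equation}
where $\Delta=\Delta_n(p)$ if $N\ge4$ and $\Delta=1$ if $N=2$. We use
\eqref{avg} with shifts of unit size, together with the elementary bound
$\int_0^1|Ax+B|^{-\eta}dx\lesssim|A|^{-\eta}$, which is uniform in $B$.

Suppose some $b_{ij}\ne0$. Shift the first component of $\bl_i$ by $x$ and the
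second component of $\bl_j$ by $y$. The third component of $\bW_c$ takes the form
$(b_{ij}y+A)x+B(y)$. Averaging over $x$ and then over $y$ gives a bound
$\lesssim|b_{ij}|^{-\eta}\le1$. This covers $N=2$.

Suppose next that all $b_{ij}$ vanish but some $b'_{ir}\ne0$. Then a component of
$\bW_c$ is affine in a component of $\bl_i$, with slope at least
$|\sum_rb'_{ir}\bp_r|/\sqrt3\ge\Delta/\sqrt3$ in modulus. One average suffices.
In the remaining case $b''\ne0$, and $|\bW_c|\ge\Delta$ everywhere.

\emph{Step 3: decay in the largest scale.} We show that
\begin{equation}\label{top}
|\cA_{\underline K}|\lesssim K_+^{\eps-2\eta/3}\times
\begin{cases}\Delta_n^{-\eta},&N\ge4,\\ K_-^2,&N=2.\end{cases}
\end{equation}
We may assume $J\ge1$. There are at least $J/3$ integers $j$ in $[2J/3,J]$. If for
all of them every component of $H^j$ has at least six legs, they contribute a
factor at most $K_+^{-2/3}$ to $M$, and \eqref{top} follows.

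Otherwise one such component has at most four legs. It has $E\ge2V-2\ge V$ lines,
so it contains a cycle $c$. All lines of $c$ have scale at least $L=K_+^{2/3}$.
For $N=2$ we can arrange that $c$ misses a vertex of $H$. Indeed, if it does not,
then $V\ge3$ and $E>V$, so the component contains a chord of $c$ and hence a
shorter cycle. Thus Lemma \ref{cycle} applies to $c$.

Write $G_e=S_e+R_e$ on the lines of $c$ and expand. In a term containing some
$R_e$, take absolute values and average over a shift around $c$, uniform in the
four-ball of radius $L$. By \eqref{reg}, the factor $K_e^{-2+\eps}$ in \eqref{pc}
is replaced by $L^{-4}K_e^\eps$. We gain $K_e^2L^{-4}\le K_+^{-2/3}$.

In the remaining term, use the momentum $u$ around $c$ as one of the integration
variables. By \eqref{W} the phase is linear in $u$. All other factors that depend
on $u$ are smooth, and a derivative improves their bound by $O(1/L)$. Integrate
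by parts once where $L|\bW_c|>1$. This inserts into the absolute bound the factor
\[
\min\{1,(L|\bW_c|)^{-1}\}\le(L|\bW_c|)^{-\eta}.
\]
By \eqref{sublevel} we gain $L^{-\eta}\Delta^{-\eta}$, which proves \eqref{top}.

\emph{Step 4: decay in the smallest scale for $N=2$.} Take the cycles of Lemma
\ref{eight}. Let $q_1,q_2$ enter $v$ along $c_1$, let $q_3,q_4$ enter along
$c_2$, and put $P=q_1+q_2$. Shift by spatial momenta $\bu$ around $c_1$ and
$\bu'$ around $c_2$, independent and uniform in the three-ball of radius $K_-$.
Then $P$ is unchanged, and the bracket at $v$ becomes $[q_1+u,P,q_3+u']$. No line
and no other vertex depends on both shifts. The integrand therefore has the form
\[
f(\bu)\,f'(\bu')\,e^{\pm i\bP\cdot(\bu\times\bu')},\qquad
\|f\|_\infty\|f'\|_\infty\lesssim\prod_eK_e^{-2+\eps}.
\]
In the plane orthogonal to $\bP$ the exponential is the kernel of a Fourier
transform. By Plancherel's theorem its norm on $L^2(\mathbb R^2)$ is $2\pi/|\bP|$.
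The average over $\bu,\bu'$ is thus
$\lesssim\|f\|_\infty\|f'\|_\infty\,K_-^{-2}|\bP|^{-1}$ in modulus. No smoothness
is needed here.

A shift around $c_3$ translates $\bP$. Averaging it over the same ball replaces
$|\bP|^{-1}$ by $O(K_-^{-1})$. We have gained $K_-^{-3}$ in \eqref{pc}, so
\begin{equation}\label{bottom}
|\cA_{\underline K}|\lesssim K_+^\eps K_-^{-1}.
\end{equation}

\emph{Step 5: summation.} The number of assignments with given $K_+$ is at most
a power of $J+1$. For $N\ge4$, momentum conservation at a vertex with external
legs forces $K_+\gtrsim\nu(p)$. Summing \eqref{top} then gives \eqref{mainbound}.
For $N=2$, take $\eta=1/2$ and form the geometric mean of \eqref{top} and
\eqref{bottom} with weights $1/3$ and $2/3$. This gives
$|\cA_{\underline K}|\lesssim K_+^{\eps-1/9}$, which is summable.

Each $\cA_{\underline K}$ converges as $\Lambda\to\infty$ by dominated
convergence. The bounds are uniform in $\Lambda$, so the sums converge too.
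\end{proof}

\section{Mass and Wave-Function Renormalization}\label{mass}

The tadpole has no phase and is independent of $p$. As observed in \cite{Sav},
the two vertices of the sunset give $\frac12+\frac12\cos2[p,k_1,k_2]$. For three
regular lines $G^i=S^i+R^i$ define
\begin{gather*}
Y_0=S^1*S^2*S^3,\qquad Y_1=G^1*G^2*G^3-Y_0,\\
I(p)=\int_{k_1}\int_{k_2}G^1(k_1)\,G^2(k_2)\,G^3(p-k_1-k_2)\,\cos2[p,k_1,k_2].
\end{gather*}

\begin{lemma}\label{sunset}
The following bounds hold:
\begin{align}
|\partial^\alpha(1-T)Y_0(p)|&\lesssim\jp{p}^{2-|\alpha|+\eps},\label{sa}\\
|Y_1(p)-Y_1(0)|&\lesssim\jp{p}^\eps,\label{sb}\\
|I(p)|&\lesssim\jp{p}^\eps\,w(p)^{1+\eps}.\label{sc}
\end{align}
The three functions converge as $\Lambda\to\infty$, the last one for $\bp\ne0$.
\end{lemma}

\begin{proof}
We split each line into pieces $S_K=\psi_KS$ and $R_K=\psi_KR$. By \eqref{reg},
\[
\|S_K\|_1\lesssim K^{2+\eps},\qquad\|R_K\|_1\lesssim K^\eps,\qquad
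\|R_K\|_2\lesssim K^{-1+\eps}.
\]
All bounds below are summable uniformly in $\Lambda$, so convergence follows as in
Step 5.

\emph{Proof of \eqref{sa}.} For scales $K_1\le K_2\le K_3$, put all derivatives on
the line of largest scale. This piece of $\partial^\alpha Y_0$ is
$\lesssim K_1^2K_2^2K_3^{-2-|\alpha|+\eps}$, and it vanishes unless
$K_3\gtrsim\jp{p}$. Summing proves \eqref{sa} for $|\alpha|\ge3$. The lower
derivatives of $(1-T)Y_0$ vanish at the origin and are bounded by integrating
from there. The same argument for the convolution $B$ of two smooth parts gives
\begin{equation}\label{bubble}
|\nabla B(q)|\lesssim\jp{q}^{-1+\eps},\qquad|B(q)-B(0)|\lesssim\jp{q}^\eps.
\end{equation}

\emph{Terms with at least two factors $R$.} Let two of them have scales
$K\le K'$. The third line has $L^2$ norm $\lesssim K'^{\,\eps}$ on every ball of
radius $2K'$. By Cauchy--Schwarz the absolute value of the integrand has integral
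\[
\lesssim\|R_K\|_1\,\|R_{K'}\|_2\,K'^{\,\eps}\lesssim K'^{\,-1+\eps}.
\]
These terms contribute $O(1)$ to both $Y_1$ and $I$.

\emph{Proof of \eqref{sb}.} The remaining terms are
$\int_kR_K(k)\,[B(p-k)-B(-k)]$. By \eqref{bubble} such a term is
$\lesssim\jp{p}^\eps$ for $K\le8\jp{p}$, and $\lesssim|p|K^{-1+\eps}$ for larger
$K$. Now sum over $K$.

\emph{Proof of \eqref{sc}.} The cosine is symmetric in the three lines. We may
therefore assume that lines 2 and 3 are smooth with $K_2\le K_3$, and that line 1
is either $R_{K_1}$, or $S_{K_1}$ with $K_1\le K_2$. Let $\bk_\perp$ be the part of
$\bk_1$ orthogonal to $\bp$. Integrating by parts in $\bk_2$ shows that the $k_2$
integral is
\[
\lesssim K_2^2K_3^{-2+\eps}\,\Theta,\qquad
\Theta=\big(1+K_2|\bp|\,|\bk_\perp|\big)^{-3}.
\]

If line 1 is smooth, then
$\int|S_{K_1}|\Theta\lesssim K_1^\eps\min\{K_1^2,(K_2|\bp|)^{-2}\}$. The sum over
scales is
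\[
\lesssim\sum_{K_2}K_2^\eps\min\{K_2^2,(K_2|\bp|)^{-2}\}\lesssim w(p)^{1+\eps}.
\]

If line 1 is $R_{K_1}$, use $\Theta\le(K_2|\bp||\bk_\perp|)^{-1}$. We have
$\int|R_{K_1}|/|\bk_\perp|\lesssim K_1^\eps$. This follows from the $L^1$ bound
where $|\bk_\perp|\ge1$ and from the pointwise bound where $|\bk_\perp|<1$. The
term is thus $\lesssim K_1^\eps K_2K_3^{-2+\eps}/|\bp|$. Momentum conservation
gives $K_1\lesssim K_3\jp{p}$, so the sum is $\lesssim\jp{p}^\eps/|\bp|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction that $G_n$ is a regular line whose smooth part is the
coefficient $S_n$ of \eqref{melon}. For $n=0$ this follows from \eqref{adm}.

Let $\Sigma_{\rm h}$ be the sum of the higher two-point skeletons. The skeleton
expansion reads
\[
\Sigma=-\delta m^2-\delta Z\,p^2-\frac\lambda2\int_kG
+\frac{\lambda^2}{12}\,(Y_0+Y_1+I)+\Sigma_{\rm h},
\]
with $G$ on every line. With the counterterms \eqref{ct} this is $\sigma+\rho$,
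where
\[
\rho(p)=\frac{\lambda^2}{12}\,\big[Y_1(p)-Y_1(0)+I(p)\big]+\Sigma_{\rm h}(p).
\]
At order $n$ only the lines $G_j$ with $j<n$ occur. So Lemma \ref{sunset} and
Proposition \ref{skelprop}(b) prove (ii) at order $n$, including convergence of
the derivatives of $\sigma_n$.

Next, summing over $n_1+\dots+n_r=n$ with all $n_i\ge1$,
\[
G_n=\sum(\chi C)^{r+1}\,\Sigma_{n_1}\cdots\Sigma_{n_r},\qquad
S_n=\sum(\chi C_0)^{r+1}\,\sigma_{n_1}\cdots\sigma_{n_r}.
\]
The Leibniz rule gives the first bound in \eqref{reg}. By \eqref{sigmabound},
both $|\sigma_j|$ and $|\rho_j|$ are $\lesssim D^{1+\eps}$. Since
$C\lesssim1/D$, we get $|G_n|\lesssim D^{-1+\eps}$, which gives the second bound.

For the third bound, expand $\Sigma_j=\sigma_j+\rho_j$. A term containing some
$\rho_j$ is $\lesssim|\rho_j|D^{-2+\eps}$. The terms containing none differ from
those of $S_n$ only through $C^{r+1}-C_0^{r+1}$. Hence
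\[
|G_n-S_n|\lesssim\jp{k}^{-4+\eps}\,w(k)^{1+\eps}+\jp{k}^\eps\,|C-C_0|.
\]
The integral of this over $|k|\le K$ is $\lesssim K^\eps$. Convergence follows
from that of the factors, and the induction is complete.

Part (i) now follows from Proposition \ref{skelprop}(a). For (iii), a connected
function is a sum of trees of 1PI functions joined by full propagators. Each
coefficient converges almost everywhere. It is bounded, uniformly in $\Lambda$,
by a finite sum of terms $|Q(p)|^{-\eta}$, where each $Q$ is a non-zero polynomial
independent of $\eta$. For small $\eta$ such a term is integrable against any
Schwartz function, so dominated convergence applies.
\end{proof}

\section{Running of the Coupling}\label{running}

Now let $\Lambda=\infty$. Scale a non-coplanar configuration of momenta to
infinity. By \eqref{mainbound}, every loop correction to $\Gamma^{(4)}$ tends to
zero as a power, so the 1PI vertex approaches its tree value. However, the
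effective coupling also involves the normalization of the field, which we now
determine. Put
\[
t=\ln p^2,\qquad\partial=\frac d{dt},\qquad
g=\frac{\lambda^2}{24(4\pi)^4},\qquad h(s)=\frac{\Gamma(1+s)}{\Gamma(1-s)}.
\]
The operator $h(\partial)$ acts on polynomials through its Taylor series.

\begin{theorem}\label{rg}
There is a series $z(t)=1+O(g)$, with coefficients polynomial in $t$, such that
order by order
\[
p^2-\Sigma(p)=p^2z(t)+O(|p|)\qquad(|p|\to\infty,\ |\bp|\ge1).
\]
It satisfies
\begin{equation}\label{ode}
\partial(1+\partial)^2(2+\partial)\,h(\partial)\,z
=-2g\,\big[h(\partial)\,z^{-1}\big]^3 .
\end{equation}
The coupling $\lambda_{\rm eff}=\lambda/z^2$ obeys
$d\lambda_{\rm eff}/d\ln|p|=\beta(\lambda_{\rm eff})$, where $\beta$ is determined
to all orders by \eqref{ode} and
\begin{equation}\label{beta}
\beta(\lambda)=\frac16\,\frac{\lambda^3}{(4\pi)^4}
-\frac5{96}\,\frac{\lambda^5}{(4\pi)^8}
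+\frac{97}{2304}\,\frac{\lambda^7}{(4\pi)^{12}}+O(\lambda^9).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{sigmabound} we may replace $\Sigma$ by $\sigma$. We treat \eqref{melon}
by a position-space form of the Mellin method of \cite{KY}.

Let $O_r$ denote a term whose derivatives of each order $\alpha$ are bounded by a
multiple of the power $r-|\alpha|$ of its argument, as $p\to\infty$ or as $x\to0$.
We use a standard fact about symbols (see \cite[Ch.~VI]{Stein}). For $0<r<4$, the
Fourier transform exchanges smooth functions that are $O_{-r}$ at infinity with
functions that are $O_{r-4}$ at the origin and of Schwartz class away from it. We
also use
\[
\int_pe^{ipx}(p^2)^{s-1}=\frac{h(s)}{4\pi^2x^2}\Big(\frac4{x^2}\Big)^s .
\]
Differentiating at $s=0$ gives, for each polynomial $F$, the correspondence
\begin{equation}\label{ft}
\frac{F(t)}{p^2}+O_{-3}\quad\longleftrightarrow\quad
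\frac{(h(\partial)F)(\ln(4/x^2))}{4\pi^2x^2}+O_{-1}.
\end{equation}

Let $\Box$ be the Laplacian in $p$, and let $\check S$ be the inverse Fourier
transform of $S$. Since $\Box^2T=0$, the function $\Box^2\sigma$ is the Fourier
transform of $\frac{\lambda^2}{12}|x|^4\check S(x)^3$. This identity survives the
limit $\Lambda\to\infty$, because $|\check S_j|\lesssim|x|^{-2-\eps}$ uniformly,
with rapid decay at infinity. Writing $\sigma=p^2f(t)$, we also have
\[
\Box^2\sigma=16\,p^{-2}\,\partial(1+\partial)^2(2+\partial)f .
\]

Assume that $S=F(t)/p^2+O_{-3}$ below order $n$, with polynomial coefficients.
This holds at order zero. Applying \eqref{ft} in both directions gives, at order
$n$,
\[
\partial(1+\partial)^2(2+\partial)f
=2g\,h(\partial)^{-1}\big[h(\partial)F\big]^3+O(e^{-t/2}),
\]
with the same error bound for all derivatives. The homogeneous solutions are
$1$, $e^{-t}$, $te^{-t}$ and $e^{-2t}$. So $f_n$ is a polynomial plus
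$O(e^{-t/2})$, again with all derivatives. Call the polynomial part $1-z$. The
first equation in \eqref{melon} then gives the assumption at order $n$, with
$F=1/z$. This proves the asymptotic form and \eqref{ode}.

Given $z(0)$, equation \eqref{ode} has a unique formal solution with polynomial
coefficients. The function $z(t+t_0)/z(t_0)$ equals $1$ at $t=0$ and solves
\eqref{ode} with $g$ replaced by $\bar g(t_0)=g/z(t_0)^4$. Hence, for a fixed
series $\gamma$,
\[
\partial z=-\gamma(\bar g)\,z,\qquad\partial\bar g=4\bar g\,\gamma(\bar g),\qquad
\beta=4\lambda_{\rm eff}\,\gamma(\bar g).
\]

Since $\ln h$ is odd, $h(s_1)h(s_2)h(s_3)/h(s_1+s_2+s_3)=1+O(s^3)$. Each
derivative costs a power of $\bar g$, so \eqref{ode} becomes
\[
\big(1+\tfrac52\partial+2\partial^2\big)(\gamma z)=\big(\bar g+O(\bar g^4)\big)z .
\]
Put $\gamma=\bar g+\gamma_2\bar g^2+\gamma_3\bar g^3+\cdots$. To this order
$\partial(\gamma z)=(3\bar g^2+10\gamma_2\bar g^3)z$ and
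$\partial^2(\gamma z)=21\bar g^3z$. Thus $\gamma_2=-15/2$ and $\gamma_3=291/2$,
which gives \eqref{beta}.
\end{proof}

The leading logarithms sum to
\begin{equation}\label{ll}
\lambda_{\rm eff}^2\simeq
\frac{\lambda^2}{1-\dfrac{\lambda^2}{6(4\pi)^4}\,\ln\dfrac{p^2}{m^2}} .
\end{equation}
This agrees with the two-loop flow of the tensor model in \cite{BGKP}, after
their $g^2$ is replaced by $-\lambda^2/12$. The order $\lambda^2$ term of the
ordinary beta function is absent, as found in \cite{Sav}. The Landau pole
nevertheless returns, in the same perturbative sense as in ordinary $\phi^4$
theory. It lies at $\ln(p^2/m^2)\simeq6(4\pi)^4/\lambda^2$ instead of
$2(4\pi)^2/(3\lambda)$. For imaginary $\lambda$ the flow is asymptotically free, by
the mechanism of \cite{BGP}.

\section{The Infrared Problem}\label{ir}

It was noted in \cite{Sav} that the two-loop self-energy has a $1/|\bp|$
singularity, and that this is integrable. As in the Moyal case \cite{MRS},
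repeated insertions are not.

\begin{proposition}\label{irprop}
Let $C=C_0$ and $\Lambda=\infty$. Uniformly for bounded $p_0$, the renormalized
two-loop self-energy satisfies
\begin{equation}\label{pole}
\lambda^2\,\Sigma_2(p)=\frac{\lambda^2}{3072\,\pi^2\,|\bp|}\,\big(1+o(1)\big),
\qquad\bp\to0 .
\end{equation}
The one-loop four-point diagram with three such insertions on one line is
infrared divergent for all external momenta.
\end{proposition}

\begin{proof}
Here $\Sigma_2=\sigma_2+I/12$, and $\sigma_2$ is smooth. The proof of \eqref{sc}
applies equally to a proper-time cutoff and gives the same limit. Gaussian
integration then yields the representation of \cite{Sav},
\[
I(p)=\frac1{(4\pi)^4}\int_{\mathbb R_+^3}
\frac{e^{-m^2(\alpha_1+\alpha_2+\alpha_3)-p^2\alpha_1\alpha_2\alpha_3/U}}
{U\,(U+\bp^2)}\,d^3\alpha,\qquad
U=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1 .
\]
Rescale $\alpha\to|\bp|\alpha$. By dominated convergence,
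$(4\pi)^4|\bp|I(p)$ tends to $\int d^3\alpha/(U(U+1))$.

By homogeneity, the image of $d^3\alpha$ under $U$ is a multiple of $U^{1/2}dU$.
The multiple is $\pi$, because
\[
\int e^{-U}d^3\alpha=\int\frac{e^{-\alpha_1\alpha_2}}{\alpha_1+\alpha_2}\,
d\alpha_1d\alpha_2=\frac{\sqrt\pi}2\int_0^1\frac{dx}{\sqrt{x(1-x)}}
=\pi\,\Gamma(3/2).
\]
The limit is therefore $\pi\int_0^\infty U^{-1/2}(U+1)^{-1}dU=\pi^2$, which proves
\eqref{pole}.

The integrand of the four-point diagram is proportional to
\[
C_0(k)^4\,\Sigma_2(k)^3\,C_0(k+p_1+p_2)\,\cos[k,p_1,p_2]\,\cos[k,p_3,p_4].
\]
For $|k_0|\le1$ and small $\bk$ it is bounded below by a positive multiple of
$|\bk|^{-3}$, which is not integrable in three dimensions.
\end{proof}

This diagram has seven loops, and no change of the local counterterms affects
its divergence. Read diagram by diagram with the unmodified propagator, the
four-point conjecture of \cite{Sav} therefore fails for an infrared reason. With
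either propagator in \eqref{examples} it holds at all non-coplanar momenta, by
Theorem \ref{main}. The two-point conjecture holds for skeletons, by Proposition
\ref{skelprop}(b). At every order, the only diagrams that need an overall
subtraction are the tadpole and the sunset with dressed lines.

\end{document}
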